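\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\rL}{\mathrm L}
\newcommand{\rS}{\mathrm S}
\newcommand{\muH}{\mu_{\mathrm H}}
\newcommand{\muW}{\mu_{\mathrm W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Homogenization Formula\\ for the Interaction Energy of Dislocation Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
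\maketitle

\begin{abstract}
Steinke showed that the interaction energy of small dislocation loops on a fine lattice converges to the sum of a weak-limit term, an H-measure term and a Wigner measure term. We give a short proof of this theorem under the same hypotheses. All three terms come from one Fourier multiplier, and everything needed about that multiplier follows by replacing the lattice kernel with a step function.
\end{abstract}

\tableofcontents

\section{Introduction}

Dislocations are line defects of a crystal lattice. Their elastic description by a cut and a slip goes back to Volterra \cite{Vol}, and their role in plastic flow was recognized by Orowan, Polanyi and Taylor; see \cite{AHL}. The elastic energy of several dislocations consists of their self-energies and of pairwise interactions, which can have either sign. In the plane, Garroni, Leoni and Ponsiglione \cite{GLP} derived a continuum theory that retains both contributions. In three dimensions, Conti, Garroni and Ortiz \cite{CGO} obtained a line tension from the self-energy of dilute dislocations.

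The interaction part is the subject of Steinke's paper \cite{Ste}. There, loops of size $r\ll\rho$ sit at the points of a lattice of spacing $\rho$ and interact through a kernel $M$ of degree $-3$. As $\rho\to0$, the energy converges along a subsequence to
\begin{equation}\label{eq:limit}
\frac12\left(\langle\hat A,\Psi\hat A\rangle+\int_{\R^3\times\Sph}\Psi(\nu)\cdot d\muH(x,\nu)+\int_{\T}\check M(\xi)\cdot d\muW(\xi)\right).
\end{equation}
Here $A$ is the weak limit of the oriented areas of the loops. The H-measure $\muH$ records oscillations on scales much longer than $\rho$, and the Wigner measure $\muW$ records those on the scale $\rho$. The distinction between these two regimes originates in work on dipole lattices by James and M\"uller \cite{JM} and Firoozye \cite{Fir}.

In \cite{Ste} the two regimes are treated by different methods. The function $\Psi$ arises from real-space estimates for truncated singular integrals. The Fourier series $\check M$ of the lattice kernel is controlled by Poisson summation, spherical harmonics, Bessel function estimates and results of Wainger \cite{Wai}.

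We replace both arguments by the identity
\begin{equation}\label{eq:key}
\hat\chi_U\,\check M=\Psi+h,\qquad h\text{ continuous},\quad h(0)=0,
\end{equation}
where $U$ is the unit cell. It holds because the step function built from the lattice values of $M$ differs from $M$, outside the unit ball, by an integrable function. Dividing by $\hat\chi_U$ shows that $\check M$ is bounded and is continuous off the origin, which settles the short-range oscillations. It also shows that $\check M-\Psi$ vanishes at the origin, which settles the long-range ones. The scales are then separated by an explicit cutoff. Apart from textbook Fourier analysis and measure theory, we quote only Tartar's existence theorem for H-measures, which is needed to state the result.

Several ingredients are due to others. The model, the error estimate in Lemma~\ref{lem:area} and the use of a slowly shrinking frequency cutoff are from \cite{Ste}, where the Wigner measure approach is credited to \cite{Fir}. Cellwise comparison of discrete and continuous singular kernels goes back to M.~Riesz and to Calder\'on and Zygmund; see \cite[Prop.~5.1]{BKK}. It also underlies the long-range analysis of \cite{JM,Ste}. Decompositions of a lattice symbol into a continuum singularity and a regular part are known too; see \cite{Wai} and \cite{BB}. For kernels $p(x)|x|^{-d-2}$ on $\Z^d$ with $p$ quadratic, Costabel, Dauge and Nedaiasl \cite{CDN} analyse the symbol by Ewald summation. For the dipole kernel on $\Z^3$, Jiang et al.\ \cite[Prop.~2.1]{JQ} use the lattice Green's function and cubic symmetry. Our contribution is the short route to \eqref{eq:key}, including the exact constant in $\Psi$ for every Bravais lattice, and the deduction of the whole theorem from it.

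Section~\ref{sec:model} describes the model, Section~\ref{sec:main} states the theorem, and Section~\ref{sec:proof} proves it.

\subsection{Notation}

\begin{itemize}
\item We set $\F f(\xi)=\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$. The bilinear entrywise product is written $:$ for matrices and $\cdot$ for fourth-order tensors. We put $\langle f,g\rangle=\int_{\R^3}\bar f:g$, and $\|\cdot\|$ is the norm of $L^2(\R^3)$. Balls $B_R$ are centered at $0$.
\item $\Lambda=\Z v_1+\Z v_2+\Z v_3$ is a lattice whose cell $U=\{\sum_j t_jv_j:0\le t_j<1\}$ has volume one, and $\Lambda_\rho=\rho\Lambda$.
\item $\Lambda^*$ is the reciprocal lattice and $\T=\R^3/\Lambda^*$. Functions on $\T$ are identified with periodic functions. A fundamental cell, up to a null set, is $Q=\{\xi:|\xi\cdot v_j|<1/2\text{ for all }j\}$.
\item For $f$ on $\Lambda_\rho$, the step function $\tilde f$ equals $\rho^{-3}f(x)$ on $x+\rho U$. For $u\in\ell^2(\Lambda)$ we set $\check u(\xi)=\sum_x u(x)e^{-2\pi ix\cdot\xi}$. Integration over the cells and Parseval's identity give
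\begin{equation}\label{eq:step}
\F\tilde u=\hat\chi_U\,\check u,\qquad \|\tilde u\|=\|u\|_{\ell^2}=\|\check u\|_{L^2(\T)}.
\end{equation}
\item Constants $C$ do not depend on $\rho$, $r$ or the cutoff parameters $\delta,\eps$.
\end{itemize}

\section{Model}\label{sec:model}

\subsection{The Energy}

Let $\mathbb C$ be an elastic tensor, that is, a symmetric operator on $\R^{3\times3}$ that vanishes on skew matrices and is positive definite on symmetric ones. Let $K$ be the $(-1)$-homogeneous Green's function of $-\operatorname{div}\mathbb C D$. Thus $\hat K(\xi)$ is the inverse of the positive definite matrix $a\mapsto4\pi^2\mathbb C(a\otimes\xi)\xi$. The interaction kernel is
\[
M_{iji'j'}=\sum_{k,l,k',l'}\mathbb C_{ijkl}\,\partial_l\partial_{l'}K_{kk'}\,\mathbb C_{k'l'i'j'} .
\]
We write $\hat M$ for the Fourier transform of this expression, with distributional derivatives. Away from the origin, $M$ and $\hat M$ are smooth, real and even, and their values are symmetric operators on $\R^{3\times3}$. They are homogeneous of degrees $-3$ and $0$.

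A loop $\gamma=\partial\Sigma$ with Burgers vector $b$ is represented by its \emph{slip measure} $b\otimes n\,\mathcal H^2\llcorner\Sigma$. The row-wise curl of this measure is the dislocation density $b\otimes\tau\,\mathcal H^1\llcorner\gamma$, where $n$ is the normal of $\Sigma$ and $\tau$ the tangent of $\gamma$. Translations and linear combinations of loops correspond to the same operations on slip measures. The following notion therefore covers both the arrays and the generalized arrays of \cite{Ste}.

An \emph{array} of radius $r$ on $\Lambda_\rho$ is a family $G=(G(x))_{x\in\Lambda_\rho}$ of $\R^{3\times3}$-valued measures such that $G(x)$ is supported within distance $r$ of $x$ and $\sum_x|G(x)|<\infty$. Here $|G(x)|$ is the total variation, which equals $\int_\Sigma|b|\,d\mathcal H^2$ for a single loop. We always assume $4r\le\min\{|x|:x\in\Lambda_\rho\setminus\{0\}\}$. The mixed and the total interaction energy are defined as in \cite[Sct.~2.1]{Ste}:
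\[
\I(G,G')=\sum_{x\ne y}\iint dG(x)(p):M(p-q)\,dG'(y)(q),\qquad \I(G)=\tfrac12\I(G,G).
\]
The sum converges absolutely and defines a symmetric bilinear form.

To an array we attach its \emph{oriented area} $A$ on $\Lambda_\rho$, a rescaled copy $u$ on $\Lambda$, and a norm:
\[
A(x)=G(x)(\R^3),\qquad u(x)=\rho^{-3/2}A(\rho x),\qquad [G]^2=\rho^{-3}\sum_x|G(x)|^2 .
\]
Then $\|u\|_{\ell^2}\le[G]$, and $\tilde u=\rho^{3/2}\tilde A(\rho\,\cdot)$ is an $L^2$-isometric dilation of $\tilde A$. Indices on $G$ carry over to $A$ and $u$.

\subsection{The Fourier Transform of the Kernel}

The next lemma is the standard principal value description of a multiplier of degree zero (compare \cite[Ch.~III]{Stein}). Let $(\hat M)_{\Sph}$ denote the mean of $\hat M$ over the unit sphere.

\begin{lemma}\label{lem:pv}
We have $\int_{\Sph}M=0$, and almost everywhere
\[
\F(\chi_{\R^3\setminus B_1}M)(\xi)=\hat M(\xi)-(\hat M)_{\Sph}+\int_{B_1}M(z)\,(1-e^{-2\pi iz\cdot\xi})\,dz .
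\]
\end{lemma}

\begin{proof}
Each entry of $M$ is a sum of terms $\partial_lf$ with $f$ smooth off $0$ and $(-2)$-homogeneous. Let $\varphi$ be a Schwartz function. Integrate $-f\partial_l\varphi$ by parts on $\{|z|>t\}$. As $t\to0$, the boundary term tends to $\varphi(0)\int_{\Sph}fz_l$. Hence there is a constant tensor $c$ such that
\[
\int\hat M\,\F^{-1}\varphi=c\,\varphi(0)+\lim_{t\to0}\int_{|z|>t}M\varphi .
\]
Take $\varphi=e^{-\pi|z|^2}=\F^{-1}\varphi$. In polar coordinates, finiteness of the limit forces $\int_{\Sph}M=0$. The limit is then zero, so $c=(\hat M)_{\Sph}$. For general $\varphi$, the limit is now $\int_{\R^3\setminus B_1}M\varphi+\int_{B_1}M\,(\varphi-\varphi(0))$. Taking Fourier transforms of these distributions gives the formula.
\end{proof}

\section{Main Result}\label{sec:main}

Let $\Omega\subset\R^3$ be bounded, and let $\rho$ run through a sequence tending to zero. We consider arrays $G_\rho$ of radius $r(\rho)$ on $\Lambda_\rho$, with $G_\rho(x)=0$ for $x\notin\Omega$, under the assumptions
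\begin{itemize}
\item[(A1)] $\sup_\rho\,[G_\rho]<\infty$,
\item[(A2)] $r(\rho)/\rho\to0$.
\end{itemize}
Fix a radial, radially decreasing $\phi\in C_c^\infty(B_1;[0,1])$ with $\phi(0)=1$. Put $\Phi=\F^{-1}\phi$ and $\Phi_t=t^{-3}\Phi(\cdot/t)$.

\begin{definition}[\cite{JM,Fir,Ste}]
A sequence of arrays with oriented areas $A_\rho$ is \emph{weak-long} if
\[
\lim_{\rho\to0}\ \sup_{|z|\le\rho}\|\tilde A_\rho(\cdot+z)-\tilde A_\rho\|=0,
\]
and \emph{weak-short} if
\[
\lim_{\eps\to0}\ \lim_{\rho\to0}\|\Phi_{\rho/\eps}*\tilde A_\rho\|=0 .
\]
It \emph{generates the Wigner measure} $\mu$ if $\mu_\rho:=\check u_\rho\otimes\overline{\check u_\rho}\,d\xi\wsto\mu$ on $\T$.
\end{definition}

H-measures are defined by the following theorem.

\begin{theorem}[{Tartar \cite[Thm.~1.1]{Tar}}]\label{thm:tartar}
Let $f_n\wto0$ in $L^2(\R^3;\R^N)$. There are a subsequence and a hermitian non-negative matrix $\muH$ of finite measures on $\R^3\times\Sph$ such that
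\[
\int_{\R^3}\F(\zeta_1f_n^\alpha)\,\overline{\F(\zeta_2f_n^\beta)}\;\psi(\xi/|\xi|)\,d\xi\ \to\ \int_{\R^3\times\Sph}\zeta_1(x)\overline{\zeta_2(x)}\,\psi(\nu)\,d\muH^{\alpha\beta}(x,\nu)
\]
for all $\zeta_1,\zeta_2\in C_0(\R^3)$, $\psi\in C(\Sph)$ and $1\le\alpha,\beta\le N$.
\end{theorem}

The coefficients in \eqref{eq:limit} are
\begin{gather*}
\Psi=\hat M-(\hat M)_{\Sph}+S,\qquad S=\lim_{R\to\infty}\sum_{x\in\Lambda,\ 0<|x|<R}M(x),\\
\check M(\xi)=\lim_{\eps\to0}\sum_{x\in\Lambda\setminus\{0\}}e^{-\eps|x|}M(x)\,e^{-2\pi ix\cdot\xi}\qquad(\xi\notin\Lambda^*).
\end{gather*}
Both $\Psi$ and $\check M$ are real and symmetric. Let $M_1\in\ell^2(\Lambda)$ be the restriction of $M$ to $\Lambda$, with $M_1(0)=0$.

\begin{proposition}\label{prop:symbol}
The limits defining $S$ and $\check M$ exist, and $\check M=\check M_1$ almost everywhere. The function $\check M$ is bounded and continuous on $\T\setminus\{0\}$, and
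\[
\check M(\xi)-\Psi(\xi)\to0\qquad\text{as }\xi\to0 .
\]
\end{proposition}

The proof is given in Section~\ref{sec:symbol}. For $\delta>0$, we split $G_\rho$ into the arrays
\begin{equation}\label{eq:split}
G_\rho^{\rL}(x)=\sum_{y\in\Lambda_\rho}\rho^3\Phi_{\rho/\delta}(x-y)\,(T_{x-y})_\#G_\rho(y),\qquad G_\rho^{\rS}=G_\rho-G_\rho^{\rL},
\end{equation}
where $T_z$ is translation by $z$.

\begin{theorem}[Steinke \cite{Ste}]\label{thm:main}
Assume \textup{(A1)} and \textup{(A2)}. There are a subsequence and $\delta=\delta(\rho)$ with $\rho\ll\delta\to0$ for which the splitting \eqref{eq:split} has the following properties.
\begin{itemize}
\item[(i)] $G_\rho^{\rL}$ is weak-long and $G_\rho^{\rS}$ is weak-short.
\item[(ii)] $\I(G_\rho^{\rS},G_\rho^{\rL})\to0$.
\item[(iii)] $\tilde A_\rho^{\rL}$ and $\tilde A_\rho$ converge weakly in $L^2$ to the same function $A$, the sequence $\tilde A^{\rL}_\rho-A$ generates an H-measure $\muH$, and $G_\rho^{\rS}$ generates a Wigner measure $\muW$.
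\item[(iv)] $\I(G_\rho)$ converges to \eqref{eq:limit}.
\end{itemize}
\end{theorem}

\section{Dislocation Loops and the Lattice Symbol}\label{sec:proof}

\subsection{Interaction Energy via the Oriented Area}

\begin{lemma}\label{lem:area}
Two arrays $G,G'$ of radius $r$ on $\Lambda_\rho$, with rescaled areas $u,u'$, satisfy
\[
\Big|\I(G,G')-\int_\T\overline{\check u}:\check M\check u'\,d\xi\Big|\le C\,\frac r\rho\,[G]\,[G'] .
\]
\end{lemma}

\begin{proof}
If $x\ne y$ in $\Lambda_\rho$ and $|p-x|,|q-y|\le r$, the mean value theorem gives $|M(p-q)-M(x-y)|\le Cr|x-y|^{-4}$. By Young's inequality, replacing $M(p-q)$ with $M(x-y)$ changes $\I(G,G')$ by at most
\[
Cr\sum_{z\in\Lambda_\rho\setminus\{0\}}|z|^{-4}\ \rho^3\,[G]\,[G']\le C\,\frac r\rho\,[G]\,[G'] .
\]
By homogeneity, the resulting sum is $\sum_{x\in\Lambda}u(x):(M_1*u')(x)$. By Parseval's identity and Proposition~\ref{prop:symbol}, this is the stated integral.
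\end{proof}

We next express \eqref{eq:split} in Fourier variables. Let $\delta\le1$ be so small that $B_\delta\subset Q$, and let $\phi_\delta$ be the periodic function equal to $\phi(\cdot/\delta)$ on $Q$. Its Fourier coefficients are $k_\delta(x)=\delta^3\Phi(\delta x)$, $x\in\Lambda$. Since $\Phi$ is a Schwartz function,
\begin{equation}\label{eq:k}
\sum_{x\in\Lambda}(1+\delta|x|)\,|k_\delta(x)|\le C .
\end{equation}
The weights in \eqref{eq:split} are $k_\delta((x-y)/\rho)$. Therefore $u_\rho^{\rL}=k_\delta*u_\rho$, and
\begin{equation}\label{eq:mult}
\check u_\rho^{\rL}=\phi_\delta\check u_\rho,\qquad\check u_\rho^{\rS}=(1-\phi_\delta)\check u_\rho .
\end{equation}
Both parts have radius $r$, and $[G_\rho^{\rL}]+[G_\rho^{\rS}]\le C$ by \eqref{eq:k}, (A1) and Young's inequality. So by (A2), the error in Lemma~\ref{lem:area} tends to zero for every pair formed from $G_\rho^{\rL}$ and $G_\rho^{\rS}$.

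\subsection{The Lattice Symbol}\label{sec:symbol}

\begin{proof}[Proof of Proposition~\ref{prop:symbol}]
Let $m=\check M_1\in L^2(\T)$ and
\[
E=\tilde M_1-\chi_{\R^3\setminus B_1}M .
\]
The function $E$ is bounded, and $E(z)=O(|z|^{-4})$ by the mean value theorem. Hence $E\in L^1(\R^3)$. Since $M$ has mean zero on spheres, for large $R$
\[
\int_{B_R}E=\int_{B_R}\tilde M_1=\sum_{x\in\Lambda,\ 0<|x|<R}M(x)+O(R^{-1}).
\]
The error comes from the $O(R^2)$ cells that meet $\partial B_R$, each of which contributes $O(R^{-3})$. Thus $S$ exists and equals $\hat E(0)$.

Now take the Fourier transform of $\tilde M_1=\chi_{\R^3\setminus B_1}M+E$. By \eqref{eq:step} and Lemma~\ref{lem:pv}, almost everywhere
\[
\hat\chi_U\,m=\Psi+h,\qquad h(\xi)=\hat E(\xi)-\hat E(0)+\int_{B_1}M(z)\,(1-e^{-2\pi iz\cdot\xi})\,dz .
\]
The function $h$ is continuous and $h(0)=0$. The factor
\[
\hat\chi_U(\xi)=\prod_{j=1}^3\int_0^1e^{-2\pi it\,v_j\cdot\xi}\,dt
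\]
equals $1$ at the origin and has no zero in $2Q$, which is a neighborhood of $\overline Q$. Divide by it and use periodicity. It follows that $m$ has a representative that is bounded, is continuous off $\Lambda^*$, and satisfies $m-\Psi\to0$ at the origin.

Finally, let $P_\eps=\F^{-1}(e^{-\eps|\cdot|})$ be the Poisson kernel of $\R^3$, which is an approximate identity. The series in the definition of $\check M$ equals $P_\eps*m$, because both are continuous and have the same Fourier coefficients. It therefore converges to $m(\xi)$ at every $\xi\notin\Lambda^*$.
\end{proof}

\subsection{Weak-Long Oscillations}

\begin{lemma}\label{lem:long}
Let $\rho\ll\delta\to0$. Then $G_\rho^{\rL}$ is weak-long. Along a subsequence, $\tilde A_\rho^{\rL}$ and $\tilde A_\rho$ have a common weak limit $A$, the sequence $\tilde A_\rho^{\rL}-A$ generates an H-measure $\muH$, and
\[
2\I(G_\rho^{\rL})\to\langle\hat A,\Psi\hat A\rangle+\int_{\R^3\times\Sph}\Psi\cdot d\muH .
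\]
\end{lemma}

\begin{proof}
Let $F_\rho=\F\tilde u_\rho^{\rL}$, and let $w_\rho=\chi_{B_\delta}\check u_\rho^{\rL}\in L^2(\R^3)$. By \eqref{eq:mult}, $w_\rho$ is one full period of $\check u^{\rL}_\rho$. So \eqref{eq:step} gives $\|F_\rho\|=\|w_\rho\|\le C$, and $F_\rho=\hat\chi_Uw_\rho$ on $B_\delta$. Expanding the square,
\begin{equation}\label{eq:alias}
\|F_\rho-w_\rho\|^2=2\int_{B_\delta}(1-\operatorname{Re}\hat\chi_U)\,|w_\rho|^2\to0 .
\end{equation}
The weak-long condition follows, since for $|z|\le1$
\[
\|\tilde A_\rho^{\rL}(\cdot+\rho z)-\tilde A_\rho^{\rL}\|=\|(e^{2\pi iz\cdot\xi}-1)F_\rho\|\le2\pi\delta\|w_\rho\|+2\|F_\rho-w_\rho\| .
\]
For the energy we use, in this order, Lemma~\ref{lem:area}, Proposition~\ref{prop:symbol}, and \eqref{eq:alias} together with the $0$-homogeneity of $\Psi$:
\begin{equation}\label{eq:longenergy}
\begin{split}
2\I(G_\rho^{\rL})&=\langle w_\rho,\check Mw_\rho\rangle+o(1)=\langle w_\rho,\Psi w_\rho\rangle+o(1)\\
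&=\langle\F\tilde A_\rho^{\rL},\Psi\F\tilde A_\rho^{\rL}\rangle+o(1).
\end{split}
\end{equation}

Pass to a subsequence such that $\tilde A_\rho^{\rL}\wto A$ and $f_\rho=\tilde A_\rho^{\rL}-A$ generates an H-measure $\muH$. By \eqref{eq:step} and \eqref{eq:mult}, $\F\tilde A_\rho^{\rL}=\phi_\delta(\rho\,\cdot)\F\tilde A_\rho$. The factor $\phi_\delta(\rho\,\cdot)$ tends to $1$ pointwise and boundedly, so also $\tilde A_\rho\wto A$.

The function $\tilde A_\rho^{\rL}$ need not have compact support, so we estimate its tail. Let $\Omega\subset B_{R-2}$ and let $\rho$ be small. Outside $B_R$, only the values $k_\delta(x)$ with $|x|\ge1/\rho$ enter $\tilde A_\rho^{\rL}$. By Young's inequality and \eqref{eq:k},
\[
\|\tilde A_\rho^{\rL}\|_{L^2(\R^3\setminus B_R)}\le\|u_\rho\|_{\ell^2}\sum_{|x|\ge1/\rho}|k_\delta(x)|\le C\rho/\delta\to0 .
\]
Hence $\|\zeta f_\rho-f_\rho\|\to0$ for every $\zeta\in C_c(\R^3;[0,1])$ with $\zeta=1$ on $B_R$. Theorem~\ref{thm:tartar} gives $\langle\hat f_\rho,\Psi\hat f_\rho\rangle\to\int\zeta^2\,\Psi\cdot d\muH$, and we let $\zeta\uparrow1$. It remains to insert $\tilde A_\rho^{\rL}=A+f_\rho$ in \eqref{eq:longenergy}. The cross terms vanish in the limit because $f_\rho\wto0$.
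\end{proof}

\subsection{Weak-Short Oscillations}

We now choose $\delta$. The measures $\mu_\rho=\check u_\rho\otimes\overline{\check u_\rho}\,d\xi$ have bounded mass by (A1), so we may pass to a subsequence with $\mu_\rho\wsto\mu$. By the Arzel\`a--Ascoli theorem,
\[
d_\rho:=\sup\Big\{\Big|\int_\T g\,d(\mu_\rho-\mu)\Big|:g\in C^1(\T),\ \|g\|_{C^1}\le1\Big\}\to0 .
\]
We set
\begin{equation}\label{eq:delta}
\delta=\sqrt{\rho+d_\rho},
\end{equation}
so that $\rho+d_\rho\ll\delta\to0$. Then for every polynomial $P$,
\begin{equation}\label{eq:P}
P(\phi_\delta)\,\mu_\rho\wsto P(\chi_{\{0\}})\,\mu .
\end{equation}
Indeed, for $g\in C^1(\T)$ the function $gP(\phi_\delta)$ has $C^1$ norm $O(1/\delta)$. Its integrals against $\mu_\rho$ and $\mu$ thus differ by $O(d_\rho/\delta)\to0$. The integral against $\mu$ converges by dominated convergence, since $\phi_\delta\to\chi_{\{0\}}$ pointwise. Continuous $g$ follow by density.

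\begin{lemma}\label{lem:short}
With the choice \eqref{eq:delta}, $G_\rho^{\rS}$ is weak-short and generates the Wigner measure $\muW=\mu\llcorner(\T\setminus\{0\})$. Moreover $2\I(G_\rho^{\rS})\to\int_\T\check M\cdot d\muW$.
\end{lemma}

\begin{proof}
By \eqref{eq:mult} and \eqref{eq:P} with $P(t)=(1-t)^2$, we have
\[
\mu_\rho^{\rS}:=\check u_\rho^{\rS}\otimes\overline{\check u_\rho^{\rS}}\,d\xi=(1-\phi_\delta)^2\mu_\rho\wsto\muW .
\]
For small $\eps$, Plancherel's identity, rescaling and \eqref{eq:step} give
\begin{equation}\label{eq:shortnorm}
\|\Phi_{\rho/\eps}*\tilde A_\rho^{\rS}\|^2=\int_Q\phi_\eps^2\,|\hat\chi_U|^2\,d\tr\mu_\rho^{\rS}\ \xrightarrow{\ \rho\to0\ }\ \int_Q\phi_\eps^2\,|\hat\chi_U|^2\,d\tr\muW .
\end{equation}
The right side tends to zero with $\eps$, since $\muW(\{0\})=0$. So $G_\rho^{\rS}$ is weak-short.

By Lemma~\ref{lem:area}, $2\I(G_\rho^{\rS})=\int_\T\check M\cdot d\mu_\rho^{\rS}+o(1)$. By Proposition~\ref{prop:symbol}, $(1-\phi_\eps)\check M$ is continuous on $\T$ and $|\phi_\eps\check M|\le C\phi_\eps$. Both $\mu_\rho^{\rS}$ and $\muW$ are hermitian non-negative, so their variations are bounded by their traces. Therefore
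\[
\limsup_{\rho\to0}\Big|\int_\T\check M\cdot d(\mu_\rho^{\rS}-\muW)\Big|\le C\int_\T\phi_\eps\,d\tr\muW ,
\]
and the right side again tends to zero with $\eps$.
\end{proof}

\subsection{Scale Separation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\delta$ by \eqref{eq:delta}, and then pass to the further subsequence of Lemma~\ref{lem:long}. Lemmas~\ref{lem:long} and~\ref{lem:short} give (i) and (iii). By Lemma~\ref{lem:area} and \eqref{eq:mult},
\[
|\I(G_\rho^{\rS},G_\rho^{\rL})|\le C\int_\T\phi_\delta(1-\phi_\delta)\,d\tr\mu_\rho+C\,\frac r\rho .
\]
This tends to zero by (A2) and \eqref{eq:P} with $P(t)=t(1-t)$, which proves (ii). Finally,
\[
\I(G_\rho)=\I(G_\rho^{\rL})+\I(G_\rho^{\rS})+\I(G_\rho^{\rS},G_\rho^{\rL}),
\]
so (iv) follows from (ii) and the limits in Lemmas~\ref{lem:long} and~\ref{lem:short}.
\end{proof}

\begin{remark}
The two pure cases, which are intermediate steps in \cite{Ste}, are now consequences of the theorem. By \eqref{eq:P}, we have $\|\tilde A_\rho^{\rL}\|^2\to\tr\mu(\{0\})$ and $\|\tilde A_\rho^{\rS}\|^2\to\tr\mu(\T\setminus\{0\})$.

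If $G_\rho$ is weak-long, then for each $j$
\[
\int_\T|e^{2\pi iv_j\cdot\xi}-1|^2\,d\tr\mu=\lim_{\rho\to0}\|\tilde A_\rho(\cdot+\rho v_j)-\tilde A_\rho\|^2=0 .
\]
So $\muW=0$, and $\muH$ is generated by $\tilde A_\rho-A$ itself. If $G_\rho$ is weak-short, the computation \eqref{eq:shortnorm} applied to $G_\rho$ gives $\mu(\{0\})=0$. In that case $A=0$, $\muH=0$ and $\muW=\mu$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHL} P.~M. Anderson, J.~P. Hirth and J.~Lothe, \emph{Theory of Dislocations}, Cambridge University Press, 2017.

\bibitem{BKK} R.~Ba\~nuelos, D.~Kim and M.~Kwa\'snicki, Sharp $\ell^p$ inequalities for discrete singular integrals on the lattice $\Z^d$, arXiv:2209.09737.

\bibitem{BB} A.~A. Buchheit and J.~K. Busse, Computation of anisotropic singular sums from high-order derivatives of Epstein zeta functions, arXiv:2609.28282.

\bibitem{CGO} S.~Conti, A.~Garroni and M.~Ortiz, The line-tension approximation as the dilute limit of linear-elastic dislocations, \emph{Arch. Ration. Mech. Anal.} 218 (2015), 699--755.

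\bibitem{CDN} M.~Costabel, M.~Dauge and K.~Nedaiasl, Stability analysis of a simple discretization method for a class of strongly singular integral equations, arXiv:2302.13159.

\bibitem{Fir} N.~Firoozye, Homogenization on lattices: small parameter limits, H-measures, and discrete Wigner measures, 1993. Cited after \cite{Ste}.

\bibitem{GLP} A.~Garroni, G.~Leoni and M.~Ponsiglione, Gradient theory for plasticity via homogenization of discrete dislocations, \emph{J. Eur. Math. Soc.} 12 (2010), 1231--1266.

\bibitem{JM} R.~D. James and S.~M\"uller, Internal variables and fine-scale oscillations in micromagnetics, \emph{Contin. Mech. Thermodyn.} 6 (1994), 291--336.

\bibitem{JQ} Y.~Jiang, Z.~Qiu, J.~Liu, H.~Hao and X.-Y. Zhang, The thermodynamic limit of classical lattice dipoles in an applied field, arXiv:2612.10503.

\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

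\bibitem{Ste} P.~Steinke, Homogenization of interaction energy of dislocation loops, arXiv:2608.17141.

\bibitem{Tar} L.~Tartar, H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 193--230.

\bibitem{Vol} V.~Volterra, Sur l'\'equilibre des corps \'elastiques multiplement connexes, \emph{Ann. Sci. \'Ecole Norm. Sup. (3)} 24 (1907), 401--517.

\bibitem{Wai} S.~Wainger, Special trigonometric series in $k$-dimensions, \emph{Mem. Amer. Math. Soc.} 59 (1965).

\end{thebibliography}

\end{document}
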